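# Three-manifolds with positive first Betti number and Heegaard Floer rank at most six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedden and Ni showed that zero surgery on the trefoil is the only irreducible 3-manifold with $b_1>0$ and Heegaard Floer homology of rank two. We classify those of rank four: there are exactly four. In rank six there are infinitely many. We show that exactly two of these have $b_1\ge2$, and that all those containing a non-separating torus are graph manifolds of an explicit form.

## 1. Introduction

Three-manifolds are connected and oriented, but homeomorphisms may reverse orientation. For closed $Y$ put $r(Y)=\operatorname{rank}\widehat{HF}(Y)$. If $b_1(Y)>0$, then $r(Y)$ is even and positive.

**Previous results.** Hedden and Ni [HN] proved that an irreducible $Y$ with $b_1(Y)>0$ and $r(Y)=2$ is $S^3_0(3_1)$. They use the theorem of Ai and Ni [AN] that twisted Floer homology detects torus bundles. To my knowledge, no classification was known in any higher rank. The closest results are the following.

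- Baldwin [Ba] computed the Floer homology of torus bundles with $b_1=1$.
- Hanselman, Rasmussen and Watson [HRW] showed that a *separating* essential torus forces $\dim\widehat{HF}(Y;\mathbb F_2)\ge5$.
- Baldwin and Sivek [BS] classified the genus one knots *in $S^3$* whose top knot Floer group has rank two. Li and Ye [LY] found the guts of such knots in every genus.

**Theorem A.** *Let $Y$ be closed and irreducible with $b_1(Y)>0$. Then $r(Y)=4$ if and only if $Y$ is one of the following:*

1. *$S^3_0(4_1)$, the torus bundle whose monodromy has trace $3$;*
2. *the flat torus bundle whose monodromy has order four;*
3. *the Heisenberg manifold, that is, the circle bundle over $T^2$ with Euler number $\pm1$;*
4. *$S^3_0(5_2)$.*

**Theorem B.** *Let $Y$ be closed and irreducible with $b_1(Y)>0$ and $r(Y)=6$.*

1. *If $b_1(Y)\ge2$, then $Y$ is either $T^3$ or the Seifert space over $T^2$ with one exceptional fiber, of order two, and Euler number $\pm\frac12$. Both have $r=6$.*
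2. *If $b_1(Y)=1$ and $Y$ contains a non-separating torus, then $Y$ is obtained from a torus bundle by removing a neighborhood of an essential simple closed curve in a fiber and gluing in a solid torus or a trefoil exterior. Infinitely many $Y$ occur.*
3. *Otherwise $H_1(Y)\cong\mathbb Z$.*

Thus four is the largest bound on the rank that gives a finite list. Also, $T^3$ is the only irreducible manifold with $b_1\ge3$ and $r\le6$. The rank is at most the dimension over any field, so the same restrictions follow from bounds over any field.

Theorem B is not a complete list when $b_1=1$. I do not enumerate the gluings in case 2, and I do not classify case 3, which contains $S^3_0(T_{2,5})$.

**Method.** In rank four, $Y$ need not fiber. Section 3 cuts $Y$ along a torus and finds an annulus joining the two boundary tori. Regluing with twisted coefficients comes from [AP, AN, N2], and extracting annuli from small Floer homology comes from [J2, BS, LY].

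The annulus exhibits $Y$ as a surgery on a connected sum $K\#J$. The knot $K$ is explicit, while $J$ has knot Floer rank at most three and lies in an unknown manifold. Section 4 computes the rank of this surgery. Section 5 uses the answer to determine $J$ and the gluing.

## 2. Preliminaries

Untwisted Floer groups have rational coefficients.

### Thurston norm

Let $W$ be irreducible, with boundary a possibly empty union of incompressible tori. Write $\|\cdot\|_W$ for the Thurston norm on $H^1(W)$. Every integral class is dual to a *taut* surface: one that is norm-minimizing and incompressible, has no sphere or disc components, and meets each boundary torus in coherently oriented essential curves. The norm is additive under cutting along incompressible tori [EN, Proposition 3.5].

**Lemma 2.1.** *Let $Y$ be closed with $b_1(Y)>0$. Each torsion $\mathrm{Spin}^c$ structure contributes at least $2$ to $r(Y)$, and at least $4$ if $b_1(Y)\ge2$. If $Y$ is irreducible and $\|\cdot\|_Y\not\equiv0$, then the non-torsion structures together contribute at least $4$.*

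*Proof.* For torsion $\mathfrak s$, the fully twisted $HF^\infty(Y,\mathfrak s)$ is $\mathbb Q[U^{\pm1}]$, with trivial action of $H^1(Y)$ [OS1, Theorem 10.12]. Set $U=1$ and localize $\mathbb Q[H^1(Y)]$ at the augmentation ideal. This gives a finite free $\mathbb Z/2$-graded complex with homology $\mathbb Q$, over a regular local ring $\mathcal O$ of dimension $b_1(Y)$.

The rank of a minimal model is the rank of the untwisted $HF^\infty(Y,\mathfrak s)$, which is at most $\dim\widehat{HF}(Y,\mathfrak s)$. The homology is a nonzero torsion module, so the even and odd parts of the model have equal positive rank. If both have rank one, the homology is $\mathcal O/(g)$ for some $g$. This forces $b_1(Y)=1$.

If the norm is nonzero, then $\widehat{HF}(Y,\mathfrak s)\neq0$ for some non-torsion $\mathfrak s$ [HN, Theorem 2.2], and hence for its conjugate. Both groups have Euler characteristic zero. ∎

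So if $Y$ is irreducible with $b_1(Y)>0$ and $r(Y)\le6$, then:

- $|\operatorname{Tors}H_1(Y)|\le r(Y)/2\le3$;
- $H_1(Y)$ is torsion-free if $b_1(Y)\ge2$;
- $\|\cdot\|_Y\equiv0$, unless $r(Y)=6$ and $H_1(Y)\cong\mathbb Z$.

**Lemma 2.2.** *If $Y$ is closed and irreducible, $\|\cdot\|_Y\equiv0$, and $Y$ contains a Klein bottle, then $|\operatorname{Tors}H_1(Y)|\ge4$.*

*Proof.* Write $Y=W\cup W'$, where $W$ is the twisted $I$-bundle over the Klein bottle. There is a basis $\lambda,\mu$ of $H_1(\partial W)$ mapping to $(0,1),(2,0)$ in $H_1(W)=\mathbb Z\oplus\mathbb Z/2$. The group $H_1(Y)$ is the quotient of $H=H_1(W)\oplus H_1(W')$ by the image of $H_1(\partial W)$. Let $\lambda'$ be the rational longitude of $W'$.

Suppose $\lambda'\neq\pm\lambda$. Then $H_1(\partial W)$ injects into $H/\mathrm{Tors}$, and the primitive class $\lambda'$ maps to twice a class. So $|\operatorname{Tors}H_1(Y)|\ge2|\operatorname{Tors}H|\ge4$.

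Suppose $\lambda'=\pm\lambda$. Then $\partial W'$ is incompressible, since two compressing discs and the non-separating annulus in $W$ would form a non-separating sphere. Twice any class in $H^1(W')$ extends over $Y$, so $\|\cdot\|_{W'}\equiv0$.

Let $o$ be the order of $\lambda$ in $H_1(W')$. A taut surface bounded by $o\lambda$ consists of annuli and tori, with $o$ coherent boundary curves. Hence $o=2$, and by duality every class in $H^1(W')$ is even on $\mu$. Killing the image of $\lambda$ in $H$ leaves torsion of order at least $2$. The image of $\mu$ is nonzero and divisible by two modulo torsion, so killing it at least doubles this order. ∎

### Twisted sutured Floer homology

Let $\Lambda$ be the Novikov field. An integral relative 1-cycle $\omega$ defines twisted Floer complexes over $\Lambda$ as in [N2]: push $\omega$ onto the Heegaard surface, and weight each disc by the intersection number of its $\boldsymbol\alpha$-boundary with $\omega$. In each $\mathrm{Spin}^c$ structure, twisting preserves the Euler characteristic and does not increase the dimension. It has no effect when $H_2=0$.

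We use the following facts. All our decomposing surfaces are nice in the sense of [J2]; in particular, they have no closed components.

**(S1)** If $(W,\gamma)$ decomposes along a nice surface to $(W',\gamma')$, then $SFH(W',\gamma';\omega')$ is the summand of $SFH(W,\gamma;\omega)$ in the outer $\mathrm{Spin}^c$ structures, for an induced cycle $\omega'$. The identification respects the relative gradings by $H_1(W')\to H_1(W)$. If $(W,\gamma)$ is taut, then $SFH(W,\gamma;\omega)\ne0$.

Without twisting, this is [J1, Theorems 1.3 and 1.4] and [J2, Proposition 5.4]. Juhász's proof gives a local diffeomorphism of Heegaard surfaces that matches the attaching curves, the generators, and the discs counted by the two differentials. It therefore preserves weights when $\omega'$ is the preimage of $\omega$; compare [N3]. Nonvanishing follows, as in [J1], from a hierarchy ending in a product.

**(S2)** Suppose $\partial W$ consists of tori, each with two essential sutures. Let $F$ be a nice surface dual to $\alpha\in H^1(W)$. In the relative $\mathbb Z$-grading defined by $\alpha$, the group $SFH(W,\gamma;\omega)$ is supported in an interval of length
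$$\tfrac12|\partial F\cap s(\gamma)|-\chi(F).$$
The groups at its two ends are those of the decompositions along $F$ and $-F$. This combines (S1), the description of outer structures in [J1, §3], and the adjunction inequality [J2, Theorem 4.1].

**(S3)** In the same situation, let $\mu_i$ be the suture slopes. The graded Euler characteristic is $\prod_i(1-\mu_i)\,\tau(W)$ up to a unit, where $\tau$ is the Milnor–Turaev torsion [FJR]. Moreover, $\overline{\tau(W)}$ equals $(-1)^{b_0(\partial W)}\tau(W)$ times a group element [Tu].

Finally, a taut balanced sutured manifold whose untwisted $SFH$ has rank one is a product [N1, J1, J2].

## 3. Cutting along a torus

Let $Y$ be closed and irreducible, with a non-separating torus $T$. Let $M$ be $Y$ cut along $T$. It is irreducible, with incompressible boundary $T_+\sqcup T_-$, and $b_1(M)\ge2$.

Let $\Delta$ be the multivariable Alexander polynomial of $M$. For $0\ne\alpha\in H^1(M;\mathbb Z)$, the specialization $\Delta^\alpha(t)$ is the Milnor torsion of $(M,\alpha)$. It vanishes exactly when $H_*(M;\mathbb Q(t))\neq0$ [Tu]. Let $\|\alpha\|_\Delta$ be the width of the Newton polytope of $\Delta$ in the direction $\alpha$, or zero if $\Delta=0$. McMullen [Mc] proved that $\|\alpha\|_\Delta\le\|\alpha\|_M$.

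Call $\alpha$ *admissible* if it is nonzero on both $T_+$ and $T_-$. For such $\alpha$, choose primitive classes $\mu_\pm\in H_1(T_\pm)$ with $\alpha(\mu_+)=\alpha(\mu_-)=m>0$. Let $P$ be a pair of pants, and form the oriented manifold
$$X=M\cup(P\times S^1)$$
by gluing the oriented fiber to $\mu_+$ and to $\mu_-$. Let $\mu$ be the fiber on $\partial X$, and give $X$ two sutures parallel to $\mu$. The class $\alpha$ extends to $X$, with $\alpha(\mu)=m$.

Suppose $\alpha$ is dual to a taut surface $S\subset M$ without closed components. Extend $S$ by a horizontal surface of degree $m$ in $P\times S^1$. By additivity of the norm, the result is a taut surface $F\subset X$, with $-\chi(F)=\|\alpha\|_M+m$. Let $V_\pm$ be the sutured Floer groups of the decompositions along $\pm F$, twisted by the cycle chosen in the next proof. They are nonzero by (S1).

**Proposition 3.1.** *If $\alpha$ is admissible, then $\Delta^\alpha$ has at most $r(Y)/2$ nonzero coefficients. If $S$ is as above, then:*

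1. *$\dim V_\pm\le r(Y)/2$;*
2. *if $\|\alpha\|_M>0$, then $\dim V_++\dim V_-\le r(Y)/2$;*
3. *if $\dim V_+=\dim V_-=1$, then $\|\alpha\|_M=\|\alpha\|_\Delta$.*

*Proof.* Let $\omega\subset Y$ be a loop meeting $T$ once. Fill $X$ along a slope at distance one from $\mu$. The result $Y'$ is a regluing of $M$, so it is obtained from $Y$ by successive $\pm1$ surgeries on curves in parallel copies of $T$, disjoint from $\omega$.

In each surgery triangle, the third manifold contains a sphere meeting $\omega$ once, so its twisted homology vanishes [N2, Proposition 3.1 and Lemma 3.3]. Hence
$$\dim\widehat{HF}(Y';\omega)=\dim\widehat{HF}(Y;\omega)\le r(Y).$$

Move $\omega$ into $X$. The filling $X(\mu)$ also contains a sphere meeting $\omega$ algebraically once. Its core is rationally null-homologous, because $\alpha(\mu)\neq0$. For a relative $\mathrm{Spin}^c$ structure $\xi$, let $C_\xi$ be the twisted bifiltered complex of the core, and let $H(\xi)$ be its twisted knot Floer group. The $(i,j)$ piece of $C_\xi$ has homology $H(\xi+(j-i)\mu)$. Put
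$$A^+_\xi=C_\xi\{\max(i,j)\ge0\},\qquad \widehat A_\xi=C_\xi\{\max(i,j)=0\}.$$
In this situation, [N2, Lemma 5.2] states that $\widehat{HF}(Y';\omega)\cong\bigoplus_\xi H_*(\widehat A_\xi)$. Therefore
$$\sum_\xi\dim H_*(\widehat A_\xi)\le r(Y).\tag{1}$$

The complexes $C_\xi\{i\ge0\}$ and $C_\xi\{j\ge0\}$ compute twisted $HF^+$ of $X(\mu)$, so they are acyclic. Thus, as $U$-modules,
$$H_*(A_\xi^+)\cong H_*(C_\xi\{i<0,\ j\ge0\})\cong H_*(C_\xi\{i\ge0,\ j<0\}).\tag{2}$$
These groups are finite-dimensional, and $U$ is nilpotent on them. The exact sequence $0\to\widehat A_\xi\to A^+_\xi\xrightarrow{U}A^+_\xi\to0$ gives
$$\dim H_*(\widehat A_\xi)=2\dim\ker\big(U|H_*(A^+_\xi)\big).\tag{3}$$

By (1) and (3), at most $r(Y)/2$ of the numbers $e(\xi)=\chi(A_\xi^+)$ are nonzero. By (2), $e(\xi)=\sum_{k\ge1}k\,\chi H(\xi+k\mu)$, so
$$\chi H(\xi)=e(\xi-\mu)-2e(\xi)+e(\xi+\mu).$$
On the other hand, $P\times S^1$ has torsion $1-t^m$. By multiplicativity of torsion and (S3), the $\alpha$-graded Euler characteristic of $\bigoplus H(\xi)$ is $(1-t^m)^2\Delta^\alpha$, up to a unit. So $\Delta^\alpha$ equals $\sum e(\xi)t^{\alpha(\xi)}$ up to a unit. This proves the first assertion.

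By (S2), $\bigoplus H(\xi)$ is supported in an interval $[a_-,a_+]$ of length $2m+\|\alpha\|_M$, whose end groups are $V_\pm$. Suppose $\alpha(\xi)=a_+-m$. Only the corner $(-1,0)$ contributes to the middle term of (2), so $H_*(A_\xi^+)\cong H(\xi+\mu)$, with $U=0$. Likewise, if $\alpha(\xi)=a_-+m$, then $H_*(A_\xi^+)\cong H(\xi-\mu)$, with $U=0$. These two gradings differ by $\|\alpha\|_M$. Parts 1 and 2 now follow from (1) and (3).

In part 3, both end groups have nonzero Euler characteristic. So $\Delta^\alpha$ has breadth $\|\alpha\|_M$, which gives $\|\alpha\|_M\le\|\alpha\|_\Delta$. ∎

For $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$, let $Y_A$ be the torus bundle with monodromy $A$. Let $X_A$ be the exterior of the curve $(1,0)$ in a fiber. The manifolds $X_A$ are exactly the orientable manifolds obtained from $P\times S^1$ by identifying two boundary tori. Write $f$ for the circle fiber on $\partial X_A$.

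**Theorem 3.2.** *Let $Y$ be closed and irreducible, with $b_1(Y)>0$, $\|\cdot\|_Y\equiv0$ and $r(Y)\le6$. Then $Y=X_A\cup N$ for some $A$ and some irreducible $N$. The filling $Z=N(f)$ is a rational homology sphere, and its core $J$ satisfies*
$$\dim\widehat{HFK}(Z,J)\le r(Y)/2.$$

*Proof.* The manifold $Y$ contains a non-separating torus $T$. By Lemmas 2.1 and 2.2, it contains no Klein bottle. Consequently, no annulus in a taut surface in $M$ has both ends on the same torus. Indeed, its ends would be coherently oriented, and adding an annulus in that torus would give a Klein bottle.

*Step 1: $\|\cdot\|_M=\|\cdot\|_\Delta$.* Classes dual to closed surfaces in $M$ extend over $Y$, so both seminorms vanish on them. Discarding the closed components of a taut surface therefore changes neither seminorm.

Let $\alpha$ be admissible with $\|\alpha\|_M>0$. By Proposition 3.1(2), one of $V_\pm$ has dimension one. To see that both do, note that the decompositions along $F$ and $-F$ differ only by reversing the sutures. This dualizes the complex and inverts the twisting variable, so $\dim V_+=\dim V_-$. Proposition 3.1(3) now gives $\|\alpha\|_M=\|\alpha\|_\Delta$. Equality is automatic if $\|\alpha\|_M=0$. Admissible rays are dense, so the seminorms agree.

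*Step 2: an annulus.* Choose an admissible class that is injective on the support of $\Delta$. By Proposition 3.1, the support has at most three points. It is centrally symmetric, hence lies on a line. By Step 1, $\|\cdot\|_M$ vanishes on a rational subspace of codimension at most one.

The classes vanishing on $\partial M$ form a subspace of codimension two. So some class of norm zero is nonzero on $\partial M$. A taut surface dual to it contains an annulus $S$, which must join $T_+$ to $T_-$.

A neighborhood of $T_+\cup S\cup T_-$ is a copy of $P\times S^1$. Its complement $N$ is $M$ cut along $S$, and so is irreducible. Thus $Y=X_A\cup N$, with $f$ parallel to the core of $S$.

*Step 3: $f$ has infinite order in $H_1(N)$.* Suppose not. The image of $H^1(M;\mathbb Q)$ in $H^1(\partial M;\mathbb Q)$ has dimension two, so it is then exactly the annihilator of the two curves of $\partial S$. Hence some class $\alpha_0$ is nonzero on $T_+$ and zero on $T_-$. It is nonzero on $\partial N$, and therefore so is a generic class $\alpha$.

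For such $\alpha$, the torus $\partial N$ is acyclic over $\mathbb Q(t)$. The piece $P\times S^1$ is not, because $\alpha(f)=0$ and $\chi(P)\neq0$. By Mayer–Vietoris, $\Delta^\alpha=0$. Hence $\Delta=0$, and $\|\cdot\|_M\equiv0$ by Step 1. A taut surface dual to $\alpha_0$ then contains an annulus with both ends on $T_+$, a contradiction.

*Step 4: the rank bound.* Apply Proposition 3.1 to the annulus $S$, with $m=1$. Then $X$ cut along $F$ is $N\cup(P\times I)$. Decomposing along one product disc in $P\times I$ gives $(N,\gamma_f)$, with two sutures parallel to $f$. By (S1), the twisted group $V=SFH(N,\gamma_f;\omega')$ satisfies $\dim V\le r(Y)/2\le3$.

Suppose $b_1(N)\ge2$. Then $\partial N$ is incompressible, and $\chi(V)=\chi(\widehat{HF}(Z))=0$, so $\dim V\le2$. By Step 3, there is a taut surface in $N$ without closed components whose dual class is positive on $f$. By (S1) and (S2), $V$ is nonzero in two distinct gradings. Its graded Euler characteristic is therefore $\pm(t^i-t^j)$ with $i\neq j$. This is antisymmetric, whereas (S3) says that it is symmetric.

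So $b_1(N)=1$. Then $Z$ is a rational homology sphere and $H_2(N)=0$. Hence $\dim V=\dim\widehat{HFK}(Z,J)$. ∎

**Lemma 3.3.** *In Theorem 3.2, one can identify $H_1(N)=\mathbb Z$ so that $f=p:=|H_1(Z)|$. One of the following holds.*

- ***Type $\mathrm I_p$**, for $p=1,2,3$. The group $\widehat{HFK}(Z,J)$ has dimension one in each $\mathrm{Spin}^c$ structure of $Z$. Up to translation, its support in $H_1(N)$ is*
$$D=\{0\},\qquad D=\{0,\delta\},\qquad D=\{-\delta,0,\delta\}$$
*for $p=1,2,3$ respectively, where $\delta>0$ is prime to $p$. If $p=1$ or $\delta=1$, then $N$ is a solid torus. If $(p,\delta)=(2,3)$ or $(3,2)$, then $N$ is a trefoil exterior.*
- ***Type II.** Here $p=r(Z)=1$, $N$ is a trefoil exterior, and $J$ has the knot Floer complex of a trefoil, up to a grading shift.*

*Proof.* Put $n=\dim\widehat{HFK}(Z,J)$. Then $p\le r(Z)\le n\le3$, and $p$, $r(Z)$, $n$ have the same parity. So either $n=p$, or $n=3$ and $p=1$.

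Suppose $n=p$. If $J$ is null-homologous, the single generator in each $\mathrm{Spin}^c$ structure $\mathfrak s$ has both Maslov gradings equal to $d(Z,\mathfrak s)$. It therefore has Alexander grading zero. So $J$ has genus zero, $N$ is a solid torus by irreducibility, and $p=1$.

Otherwise $J$ generates $H_1(Z)=\mathbb Z/p$, so $H_1(N)=\mathbb Z$ and $f=p$. The support is symmetric and meets each residue class modulo $p$ once, which gives the form of $D$. By (S2), its width is $p+2g-1$, where $g$ is the least genus of a surface with connected boundary generating $H_2(N,\partial N)$.

If $\delta=1$, then $g=0$ and $N$ is a solid torus. In the other two listed cases $g=1$, and $N$ fibers because the end groups have rank one. Its Alexander polynomial is $t^2-t+1$ by (S3). So its monodromy has trace one, and $N$ is a trefoil exterior.

Suppose $n=3$ and $p=1$. Then $J$ has genus $g\ge1$, with generators in gradings $g,0,-g$, so it is fibered. Its monodromy is not the identity, since $b_1(Z)=0$. For one orientation of $Z$, the monodromy is therefore not right-veering. Baldwin and Vela-Vick show that there is then a nonzero vertical differential between an extremal Alexander grading and the adjacent one ([BVV]; see [N4, Appendix] for rational coefficients). So $g=1$ and $r(Z)=1$, and the complex is that of a trefoil. As before, $N$ is a trefoil exterior. ∎

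In type $\mathrm I_1$, $Y$ is a torus bundle. In all other types,
$$f\text{ is torsion in }H_1(Y).\tag{4}$$
To see this, suppose $\alpha\in H^1(Y)$ has $\alpha(f)=m>0$. If $N$ is not a solid torus, additivity gives $\|\alpha\|_Y\ge m$. If $N$ is a solid torus and $p\ge2$, then $M$ is Seifert fibered over an annulus with one cone point of order $p$, so $\|\alpha\|_Y=m(1-1/p)$. Both contradict $\|\cdot\|_Y\equiv0$.

In type I, define $\nu:\mathbb Z\to\mathbb Z$ by the condition $z-p\,\nu(z)\in D$. In type II, put $\nu(z)=z$.

## 4. The rank of $X_A\cup N$

Let $K$ be the core of the filling $X_A(f)$. The gluing identifies the meridians of $K$ and $J$, so $Y=X_A\cup N$ is surgery on $K\#J$ along some framing $\lambda$.

We use the Künneth formula and the hat version of the surgery formula for rationally null-homologous knots [OS4, Theorems 5.1 and 6.1]. When $\lambda$ has infinite order in the homology of the exterior, $\widehat{HF}(Y)$ is the homology of the cone of
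$$\bigoplus_\xi\widehat A_\xi\longrightarrow\bigoplus_\xi\widehat B_\xi,\qquad v:\widehat A_\xi\to\widehat B_\xi,\quad h:\widehat A_\xi\to\widehat B_{\xi+\lambda}.$$
Here $v$ is the projection to $\widehat B_\xi=C_\xi\{i=0\}$. The map $h$ is the projection to $C_\xi\{j=0\}$, followed by a quasi-isomorphism preserving relative gradings.

On homology, our cones will split into *strands*. A strand is a sequence of one-dimensional spaces $A_k,B_k$ with maps $v:A_k\to B_k$ and $h:A_k\to B_{k+1}$. Adapting the notation of [BBCW, RR], label $A_k$ by

- $+$ if only $v$ is nonzero;
- $-$ if only $h$ is nonzero;
- $\circ$ if both are nonzero;
- $*$ if both vanish.

This gives a bi-infinite word $w$. Our words have constant, opposite signs near their two ends. Let $\kappa(w)$ be the number of sign changes after deleting every $\circ$ and replacing every $*$ by $-+$.

*The homology of the strand has dimension $\kappa(w)$.* Indeed, replacing $*$ by $-+$ does not change the dimension. After this replacement, the strand breaks into finite zigzags of isomorphisms, one for each pair of consecutive signs. A zigzag has an odd number of terms exactly when its two signs differ.

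### 4.1 The case $c=0$

If $c=0$ and $a=-1$, then $X_A$ contains a vertical Klein bottle. If $c=0$ and $a=1$, then $X_A=\Sigma\times S^1$, where $\Sigma$ is a once-punctured torus. In this case $H_1(Y)=\mathbb Z^2\oplus\mathbb Z/q$, where $q\in H_1(N)=\mathbb Z$ is the class of the framing.

**Proposition 4.1.** *Let $Y=(\Sigma\times S^1)\cup N$, with $N$ as in Lemma 3.3 and $q=\pm1$. Then $r(Y)=4$ in type $\mathrm I_1$, and $r(Y)=6$ in type $\mathrm I_2$ with $\delta=1$. In all other cases $r(Y)\ge8$.*

*Proof.* Here $K$ is the Borromean knot. Its complex has zero differential and four generators, with Alexander and Maslov gradings both equal to $i=1,0,0,-1$ [OS3, §9]. In type II, orient $Y$ so that $J$ has the complex of the right-handed trefoil.

Each $\widehat A_z(J)$ then has one-dimensional homology. Its letter is the sign of $\nu(z)$, where zero is read as $\circ$ in type I and as $*$ in type II. Also $\widehat A_z(K\#J)=\bigoplus_i\widehat A_{z-ip}(J)$, summed over the four generators.

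The generator labelled $i$ has degree $i$ in the vertical complex and degree $-i$ in the horizontal complex. So $v$ preserves the label and $h$ reverses it. After a change of basis in the two summands labelled $0$, the cone splits into four strands. Their letters are the signs of
$$\nu(qk),\qquad\nu(qk),\qquad\nu(qk)+(-1)^k,\qquad\nu(qk)-(-1)^k.$$
Each strand contributes at least one. A strand running from $-$ to $+$ contributes at least three if some $+$ precedes some $-$. In type I there are no stars, so we may take $q=1$.

*Type $\mathrm I_1$.* Here $\nu(k)=k$, and each word has one sign change.

*Type $\mathrm I_2$.* For odd $j$, consider the sequence equal to $k/2$ at even $k$ and to $(k-j)/2$ at odd $k$. It has $s(j)=\max(1,|j|-2)$ sign changes. Up to shifts of $k$, our four sequences have $j=\delta,\delta,\delta+4,\delta-4$. So
$$r(Y)=2s(\delta)+s(\delta+4)+s(\delta-4).$$
This is $6$ for $\delta=1$, and at least $8$ for $\delta\ge3$.

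*Type $\mathrm I_3$.* We have $\nu(\pm\delta)=0$, $\nu(-\delta+1)\le0$ and $\nu(\delta-1)\ge0$. So one of the last two words reads $+-$ at $k=-\delta,-\delta+1$, and the other reads $+-$ at $k=\delta-1,\delta$. Hence $r(Y)\ge8$.

*Type II.* If $q=-1$, the first two words are $\cdots+*-\cdots$, and each contributes three. If $q=1$, the last two words contain $+*$ and $*-$ respectively, and each contributes at least three. ∎

### 4.2 The case $c\ne0$

Changing the sign of the second basis vector if necessary, assume $c>0$. Let $T\subset X_A$ be a fiber of $Y_A$, and put $\Gamma=H_1(T)$. Let $f_1,g_1$ be the standard basis of $\Gamma$, and put $f_2=Af_1$ and $g_2=Ag_1$. Then
$$H_1(X_A)=\mathbb Z\oplus\Gamma/\langle f_1-f_2\rangle,\qquad f=f_1=f_2.$$
The meridian $\ell$ of the removed curve, suitably oriented, has class $g_1-g_2$. Filling along $\ell+nf$ gives a torus bundle of trace $a+d-nc$. Filling along $f$ gives $(S^1\times S^2)\#L$, where $L$ is a lens space (possibly $S^3$) with $|H_1(L)|=c$.

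From now on, write elements of $\Gamma$ in the coordinates $x=x_1f_1+x_2f_2$. Then $\mathbb Z^2\subset\Gamma$ has index $c$. Since $f_1$ and $f_2$ are primitive, $x_1\in\mathbb Z$ if and only if $x_2\in\mathbb Z$. In these coordinates,
$$g_1=\Big(-\frac ac,\frac1c\Big),\qquad g_2=\Big(-\frac1c,\frac dc\Big),\qquad\ell=(\ell_1,\ell_2)=\Big(\frac{1-a}c,\frac{1-d}c\Big).\tag{5}$$

**Lemma 4.2.** *Up to translation, $\widehat{HFK}(K)$ has one generator at the image of each corner of $[0,1]^2$, two generators at the image of each point of $\Gamma\cap(0,1)^2$, and no others.*

*For one orientation of $X_A$, the span of the corner generators has a basis $\mathbf x_+,\mathbf y,\mathbf y',\mathbf x_-$, in relative Alexander gradings $1,0,0,-1$, such that the only horizontal arrow in the reduced complex is $\mathbf y\to\mathbf x_+$ and the only vertical arrow is $\mathbf y\to\mathbf x_-$.*

*Proof.* The fiber containing the removed curve meets $X_A$ in a product annulus. Decomposing along it gives $T\times I$, with two sutures of slope $f_1$ on one side and two of slope $f_2$ on the other. The interval in (S2) has length zero, so this decomposition preserves $SFH$.

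The graded Euler characteristic of $T\times I$ is $(1-f_1)(1-f_2)$, so the four corners lie in the support. Take a primitive $\alpha\in H^1(T)$ that is nonzero on $f_1$ and $f_2$. Its dual vertical annulus decomposes $T\times I$ into a product. By (S2), the support has $\alpha$-width $|\alpha(f_1)|+|\alpha(f_2)|$, and the end groups have rank one. The corners already realize this width. Varying $\alpha$ shows that the support lies in $[0,1]^2$ and that each corner has rank one.

The torsion $\mathrm{Spin}^c$ structures of $X_A(f)$ correspond to $\Gamma/\mathbb Z^2$. In each of them, $\widehat{HF}$ has rank two and is supported in two adjacent degrees. A nonzero class of $\Gamma/\mathbb Z^2$ has exactly one representative in the square. Its knot Floer group thus lies in a single Alexander grading. So it has no horizontal or vertical arrows, and has rank two.

For the zero class, let $\mathbf x_\pm$ be the generators at $(1,1)$ and $(0,0)$, and let $E$ be the span of the other two. The $\mathbf x_\pm$ have parity opposite to $E$. The vertical differential has rank one, so it is either $\mathbf x_+\to E$ or $E\to\mathbf x_-$. Similarly, the horizontal differential is either $\mathbf x_-\to E$ or $E\to\mathbf x_+$.

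If one points into $E$ and the other out of $E$, their composite through $\mathbf x_+$ or $\mathbf x_-$ contradicts $\partial^2=0$. After reversing orientation if necessary, both point out of $E$. They are then given by two nonzero functionals on $E$.

If these functionals were independent, the central complex $\widehat A$ would be acyclic. But it computes $\widehat{HF}$ of a large surgery in a torsion $\mathrm{Spin}^c$ structure [OS4, Theorem 4.1], which is nonzero by Lemma 2.1. So the functionals are proportional, and we let $\mathbf y'$ span their kernel. ∎

The next lemma also follows from [Ba]. We use it only to fix a sign.

**Lemma 4.3.** *If $\operatorname{tr}B\le-3$, then $r(Y_B)\le2(2-\operatorname{tr}B)$.*

*Proof.* Let $B'$ be $B$ composed with a Dehn twist along a curve $\gamma$, and suppose $k=|\operatorname{tr}B'-\operatorname{tr}B|=|\gamma\cdot B\gamma|$ is nonzero. The third manifold in the surgery triangle is the sum of $S^1\times S^2$ and a lens space of order $k$. So $r(Y_{B'})\le r(Y_B)+2k$.

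The bundle of trace one has $r=2$. It therefore suffices to reach every conjugacy class of trace at most $-3$ from it by twists that strictly lower the trace. The matrices $\begin{pmatrix}j&-1\\1&0\end{pmatrix}$, for $j=1,0,\dots,-3$, lead to the class of $-RL$, where $R,L$ are the two positive elementary matrices. Every matrix of trace at most $-3$ is conjugate to $-RL$ times a positive word in $R,L$, and appending a letter lowers the trace. ∎

Now let $N$ be of type $\mathrm I_p$. Put
$$G=(\Gamma\oplus\mathbb Z)\big/\big((f_1,0)=(f_2,0)=(0,p)\big).$$
It contains $H_1(N)=\mathbb Z$ as a subgroup, with quotient $\Gamma/\mathbb Z^2$. The exterior of $K\#J$ has first homology $\mathbb Z\oplus G$. Up to sign, the framing is $\lambda=(\ell,q)$, with $q$ prime to $p$. Put
$$\rho=\ell_1+\ell_2+\frac qp,\qquad\varepsilon=pc\rho=p(2-a-d)+qc.$$
Then $H_1(Y)=\mathbb Z\oplus G/\langle\lambda\rangle$, and $\varepsilon$ is the determinant of the evident presentation of $G/\langle\lambda\rangle$. So $f$ is torsion in $H_1(Y)$ exactly when $\varepsilon\neq0$. In that case $b_1(Y)=1$ and $|\operatorname{Tors}H_1(Y)|=|\varepsilon|$.

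Write $[y]=y$ for $y\in\mathbb Z$, and $[y]=\lfloor y\rfloor+\frac12$ otherwise. Define
$$\sigma:G\to\mathbb Z,\qquad\sigma(x,z)=[x_1]+[x_2]+\nu(z).$$
This is well defined, and $\sigma(\xi+f)=\sigma(\xi)+1$. Label $\xi\in G$ by $*$ if $\xi\in D\subset\mathbb Z$. Otherwise label it $+$, $\circ$ or $-$, according to the sign of $\sigma(\xi)$. Each coset $\{\xi+k\lambda\}$, read in order of increasing $k$, gives a word $w$. Let $w^\circ$ be $w$ with its stars replaced by $\circ$.

If $\varepsilon\ne0$, there are $|\varepsilon|$ words, with $p$ stars in total. They run from $-$ to $+$ if $\varepsilon>0$, and from $+$ to $-$ if $\varepsilon<0$. Each star supplies a change from $-$ to $+$, and the two kinds of change alternate. So a word with $s$ stars satisfies
$$\kappa(w^\circ)\ge1,\qquad\kappa(w)\ge\max(1,2s-1),\qquad\kappa(w)\ge2s+1\ \text{ if }\varepsilon<0.\tag{6}$$

**Proposition 4.4.** *If $N$ has type I and $\varepsilon\neq0$, then*
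$$r(Y)=\sum_w\big(\kappa(w)+\kappa(w^\circ)\big).$$

*Proof.* Orient $X_A$ as in Lemma 4.2, and orient $K$ and $J$ so that their meridians are $f$. In each $\mathrm{Spin}^c$ structure, the complex of $J$ has one generator. So the complexes of $K\#J$ are translates of those of $K$. The relevant relative $\mathrm{Spin}^c$ structures can thus be identified with $G$ so that $\sigma(\xi)$ is the Alexander level of $\widehat A_\xi$, measured from the center of its complex.

By Lemma 4.2, every $H_*(\widehat A_\xi)$ has rank two, and the maps on homology are as follows.

- If $\sigma(\xi)>0$, then $v$ is an isomorphism and $h=0$.
- If $\sigma(\xi)<0$, then $h$ is an isomorphism and $v=0$.
- If $\sigma(\xi)=0$ and $\xi\notin D$, both are isomorphisms.
- If $\xi\in D$, a basis is given by $\mathbf y'$ and $[\mathbf x_+]=-[\mathbf x_-]$. Both maps are nonzero on the first class and zero on the second.

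Split each $H_*(\widehat B_\xi)$ into its upper and lower degrees. In the corner complex, the vertical homology is spanned by $\mathbf y',\mathbf x_+$ and the horizontal homology by $\mathbf y',\mathbf x_-$. The two $\mathbf x$ classes both have degree $\operatorname{gr}(\mathbf y)+1$. So $\mathbf y'$ is the upper class in both homologies, or the lower class in both. Each coset therefore gives two strands, and all its stars lie on one of them.

This proves the formula, except that the cone might run in the direction $-\lambda$ rather than $\lambda$. The direction depends only on whether $\ell$ is oriented along $K$. In particular, it does not depend on $N$ or on the framing.

To determine it, fill $X_A$ along $\ell+nf$ with $n\gg0$. This gives a torus bundle $Y_B$ with $\varepsilon=2-\operatorname{tr}B\ge5$. If the cone ran in the direction $-\lambda$, its words would run from $+$ to $-$. The estimates (6) would then give $r(Y_B)\ge2\varepsilon+2$, contradicting Lemma 4.3. ∎

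For example, take $c=p=1$. Then $G=\mathbb Z$ and $\sigma$ is the identity. The formula gives $r=4,2,4$ for the torus bundles of trace $0,1,3$ respectively.

We record one more fact:
$$\text{if }p=2\text{ and }|\varepsilon|=2,\text{ then all of }\mathbb Z\subset G\text{ lies in one word.}\tag{7}$$
Indeed, $q$ is odd, so $c$ is even and $d$ is odd. The coefficient of $g_1$ in the basis $f_1,g_1$, taken modulo two, vanishes on $f_1$, $f_2$ and $\ell$. It therefore induces an isomorphism $G/\langle\lambda\rangle\to\mathbb Z/2$ that vanishes on $\mathbb Z$.

## 5. Proofs of the theorems

### Proof of Theorem A

The first three manifolds have $r=4$, by Proposition 4.1 and the example above. The manifold $S^3_0(5_2)$ is irreducible [Ga]. Its $HF^+$ consists of two towers and a reduced summand of rank one [OS5, Theorem 1.4], so it too has $r=4$. It is not a torus bundle, because its Alexander polynomial is $2t-3+2t^{-1}$.

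Conversely, suppose $r(Y)=4$. By Lemma 2.1, the Thurston norm vanishes. So Theorem 3.2 applies, and $N$ has type $\mathrm I_1$ or $\mathrm I_2$.

**Type $\mathrm I_1$.** Here $Y$ is a torus bundle. If its trace is $2$, it is a circle bundle over $T^2$ with torsion-free homology. Since $r(T^3)=6$ [OS2, Proposition 8.4], it is the Heisenberg manifold.

Otherwise $|\operatorname{tr}-2|=|\operatorname{Tors}H_1(Y)|\le2$. Trace $4$ has $\varepsilon=-2$, so it gives $r\ge6$ by (6). Each of the traces $0,1,3$ determines a single $GL_2(\mathbb Z)$ conjugacy class, and trace $1$ gives $r=2$. This leaves the first two manifolds in the theorem.

**Type $\mathrm I_2$.** It suffices to show that at most one manifold occurs, since it must then be $S^3_0(5_2)$.

Suppose $c=0$. There is no Klein bottle, so $a=1$. Then (4) and Lemma 2.1 give $q=\pm1$, and Proposition 4.1 gives $r(Y)\ge6$. So we may assume $c>0$, and then $0<|\varepsilon|\le2$.

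There are two stars. If $\varepsilon<0$, then (6) gives $r(Y)\ge6$. If $\varepsilon=2$, both stars lie in one word by (7), and $r(Y)\ge4+2$. Hence $\varepsilon=1$. There is a single word $w$, with $\kappa(w)=3$ and $\kappa(w^\circ)=1$.

Now $\lambda$ generates $G$, and (5) gives $c\lambda=1\in\mathbb Z$. Put $\sigma_k=\sigma(k\lambda)$. The stars are at $k=0$ and $k=c\delta$. From $[-y]=-[y]$ and $\nu(\delta-z)=-\nu(z)$ we obtain
$$\sigma_{c\delta-k}=-\sigma_k.$$
So if any sign occurs between the stars, both signs do. A $+$ before a $-$ would give $\kappa(w^\circ)\ge3$. A $-$ before a $+$ between the stars would give $\kappa(w)\ge5$. Therefore
$$\sigma_k=0\qquad\text{for }0\le k\le c\delta.\tag{8}$$
Since $\sigma_{2c}=\sigma(f)=1$, we must have $\delta=1$. Thus $N$ is a solid torus, and $\nu(z)=\lfloor z/2\rfloor$.

Suppose $c>1$. For $x\in\Gamma/\mathbb Z^2$, let $\eta(x)=\{x_1\}+\{x_2\}$ be the sum of the fractional parts. The class $\ell$ generates $\Gamma/\mathbb Z^2$, so the nonzero classes are the $k\ell$ with $0<k<c$. As $\rho=1/(2c)$ and $q$ is odd, (8) becomes
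$$\eta(k\ell)=1+\frac k{2c}-\Big\{\frac k2\Big\}\qquad(0<k<c).$$
Hence $\eta>\frac12$ on every nonzero class, while $\eta(\ell)=\frac12+\frac1{2c}<1$.

Let $a',d'\in\{0,\dots,c-1\}$ be the residues of $a,d$ modulo $c$. They are not $0$, since $ad\equiv1 \pmod c$. They are not $1$, since $\ell\notin\mathbb Z^2$. By (5), the fractional parts of $g_1$ and $-g_2$ are
$$\Big(\frac{c-a'}c,\frac1c\Big)\qquad\text{and}\qquad\Big(\frac1c,\frac{c-d'}c\Big).$$
Both coordinates of their sum are less than one. Therefore $\eta(\ell)=\eta(g_1)+\eta(-g_2)>1$, a contradiction.

So $c=1$. Adding a multiple of $f_1$ to $g_1$, we arrange $a=0$. Replacing $\ell$ by some $\ell+nf$, we arrange $d=0$, and then $b=-1$. Now $\varepsilon=1$ gives $q=-3$, so $Y$ is the filling of this fixed $X_A$ along $2\ell-3f$. At most one manifold occurs. ∎

### Proof of Theorem B

If the Thurston norm is nonzero, Lemma 2.1 gives $H_1(Y)\cong\mathbb Z$, and we are in case 3. Otherwise Theorem 3.2 applies.

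**The case $b_1(Y)\ge2$.** Here $H_1(Y)$ is torsion-free. If $Y$ is a torus bundle, it is $T^3$ or the Heisenberg manifold, and only $T^3$ has $r=6$.

Otherwise (4) holds. This excludes $c\neq0$, which would give $b_1(Y)=1$. So $X_A=\Sigma\times S^1$ and $q=\pm1$. By Proposition 4.1, $r(Y)=6$ exactly when $N$ is a solid torus with $p=2$. This is the stated Seifert space.

**The case $b_1(Y)=1$.** Now $c\neq0$. By Lemma 3.3, it remains to exclude type $\mathrm I_2$ with $\delta\ge5$, and type $\mathrm I_3$ with $\delta\ge4$. In both, $0<|\varepsilon|\le3$.

*Type $\mathrm I_2$ with $\delta\ge5$.* Let $e$ be the order of the image of $\mathbb Z$ in $G/\langle\lambda\rangle$. By (7), $e$ is $1$ or $3$. Each residue class of $\mathbb Z$ modulo $e$ lies in a single word. It appears there in increasing order if $\varepsilon>0$, and in decreasing order if $\varepsilon<0$.

If $e=1$, the integers $-1,0,1,2,3,4,\delta,\delta+1$ give the subsequence
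$$-,\ *,\ -,\ +,\ -,\ +,\ *,\ +$$
or its reverse. Then $\kappa(w)\ge7$, which is too large.

If $e=3$, there are three words, and each must contribute exactly two. So $\varepsilon>0$ by (6). But the star at $0$ then precedes the $-$ at $3$, so its word has $\kappa(w)\ge3$. This is a contradiction.

*Type $\mathrm I_3$.* There are three stars and $r(Y)=6$. So (6) forces $\varepsilon>0$ and $\kappa(w^\circ)=1$ for every word. Thus no $+$ precedes a $-$ in any word. Translating by multiples of $f$, we deduce that
$$\sigma(\xi+j\lambda)-\sigma(\xi)\ge-1\qquad\text{for all }\xi\in G,\ j>0.$$

Choose $j\in\{1,2\}$ with $jq\equiv2\delta\pmod3$. Take $\xi=(x,-\delta)$, and average this inequality over $x\in\Gamma/\mathbb Z^2$. The function $[y]-y$ is periodic, and translation by $j\ell$ permutes $\Gamma/\mathbb Z^2$. So the average is
$$j(\ell_1+\ell_2)+\frac{jq-2\delta}3=j\rho-\frac{2\delta}3\ \ge\ -1.$$
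Moreover $\rho=\varepsilon/(3c)\le\frac23$, because $\varepsilon=3$ forces $3\mid c$. Hence $\delta\le\frac72$. Since $3\nmid\delta$, we get $\delta\le2$.

**Infinitely many examples.** For odd $c\ge3$, take $A=\begin{pmatrix}2&1\\c&(c+1)/2\end{pmatrix}$. Let $N$ be a solid torus with $p=2$ and $q=1$. Then $\varepsilon=-1$, and
$$\sigma(-k\lambda)=\Big[\frac kc\Big]+\Big[\frac k2-\frac k{2c}\Big]+\Big\lfloor-\frac k2\Big\rfloor .$$
The stars are at $k=0$ and $k=c$. The expression vanishes for $0\le k\le c$. For $k>c$ it is at least $\frac k{2c}-\frac32>-1$, so it is nonnegative. By symmetry, it is nonpositive for $k<0$.

After deleting the letters $\circ$, the word is therefore $\cdots++**--\cdots$. So $r=5+1=6$.

Each of these manifolds is a cable space with its two boundary tori glued together, so it is irreducible. The Seifert fibers on the two sides of its unique JSJ torus have intersection number $c$. Hence different values of $c$ give different manifolds. ∎
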